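# The filtration of Bloch–Okounkov $q$-brackets modulo every prime power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin, Jameson and Trebat-Leder showed that the regularized $q$-brackets $\mathcal Q_k^{(p)}$ are $p$-adic modular forms, and found their filtration modulo $p$ for $k<p$. We determine the filtration modulo $p^m$ for every prime $p\ge5$, every $m\ge1$, and every even weight in which the bracket is $p$-integral. We also extend their congruences to arbitrary products of the generators. For the bracket of any such product, unless it is modular, we find the filtration for all large $m$.

## 1. Introduction

Fix a prime $p\ge5$ and put $\varphi_m=p^{m-1}(p-1)$. Let $\mathcal O=\mathbb Z_p[[q]]$. For $f\in\mathcal O[1/p]$, let $v(f)$ be the least $p$-adic valuation of a coefficient of $f$. Let $M_w\subset\mathcal O$ be the module of level one modular forms of weight $w$. Put $G_k=-\frac{B_k}{2k}+\sum\sigma_{k-1}(n)q^n$ and $A=E_{p-1}\equiv1\pmod p$.

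For a partition $\lambda$ with Frobenius coordinates $(\alpha_i\mid\alpha_i')$, let $C_\lambda=\{\alpha_i+\frac12\}\cup\{-\alpha_i'-\frac12\}$. Define $b_l$ by $\sum b_lz^l/l!=z/(e^{z/2}-e^{-z/2})$. Set $Q_0=1$ and
$$Q_k(\lambda)=\frac{b_k}{k!}+\frac1{(k-1)!}\sum_{c\in C_\lambda}\operatorname{sgn}(c)\,c^{k-1}\qquad(k\ge1).$$
The regularization $Q_k^{(p)}$ is obtained by multiplying $b_k$ by $1-p^{k-1}$ and omitting the $c$ with $p\mid 2c$. With $\langle f\rangle_q=\sum f(\lambda)q^{|\lambda|}/\sum q^{|\lambda|}$, put
$$\mathcal Q_{\mathbf k}=\Big\langle\prod_{i=1}^r2^{k_i-2}(k_i-1)!\,Q_{k_i}\Big\rangle_q\qquad(\mathbf k=(k_1,\dots,k_r)),$$
and define $\mathcal Q^{(p)}_{\mathbf k}$ likewise. For $r=1$ these series vanish when $k$ is odd. For even $k$ they are $p$-integral exactly when $(p-1)\nmid k$. We call such even $k\ge2$ *admissible*.

Let $f$ be a $p$-adic modular form with $v(f)=0$. Its *filtration* and its *factor filtration* modulo $p^m$ are
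$$w_m(f)=\min\{w: f\equiv h \bmod p^m\text{ for some }h\in M_w\},$$
$$\widetilde w_m(f)=\min\{w: f\equiv A^nh \bmod p^m\text{ for some }n\ge0,\ h\in M_w\}.$$
The second notion is due to Ahlgren, Raum and Richter [ARR].

### Previous results

Griffin, Jameson and Trebat-Leder [GJT] proved the following for admissible $k$:

- $\mathcal Q_k^{(p)} \bmod p^m$ depends only on $k \bmod \varphi_m$;
- $\mathcal Q_k^{(p)}$ is a $p$-adic modular form, and is quasimodular on $\Gamma_0(p^2)$;
- $w_1(\mathcal Q_k^{(p)})=w_1(\mathcal Q_k)=k(p+1)/2$ if $k<p$.

They suggested that products of the $Q_k$ behave similarly. Lopez [L] had proved Kummer-type congruences for $\langle Q_3^{2n}\rangle_q$. Van Ittersum [vI, Theorem 1.4] extended quasimodularity on $\Gamma_0(p^2)$ to all homogeneous polynomials in the $Q_k^{(p)}$.

For $m\ge2$, Chen and Kiming [CK] gave an expansion of $G_2=\mathcal Q_2$ modulo $p^m$ and used it to compute $w_m(q\,df/dq)$ for suitable modular $f$. Modulo $p^2$, the papers [AHRR, ARR] describe $E_2$, give the factor filtration of $hE_2^n$ for suitable modular $h$, and determine parts of theta cycles. Ahlgren, Castillo and Williams [ACW] proved $\widetilde w_m(G_k)\le mp$ for admissible $k\ge4$. To my knowledge, the filtration of the family $\mathcal Q_k^{(p)}$ has not been determined for any $m\ge2$.

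### New results

For admissible $k$, define $d$ by $k\equiv2d\pmod{p-1}$ and $2\le2d\le p-3$. Put
$$\nu=\begin{cases}v\big((k-1)(k-2)\big)&\text{if }d\ge2,\\ v(k-1)-1&\text{if }d=1.\end{cases}$$

**Theorem 1.** *Let $k$ be admissible. Let $f=\mathcal Q_k^{(p)}$, or let $f=\mathcal Q_k$ with $k\ge4$. Then $w_1(f)=(p+1)d$. For $m\ge2$ put*
$$s=m-1-\nu,\qquad T=d+\max\big\{p^s-1,\ \min(m-1,2)\,(p-1)\big\}.$$

*(a) The filtration $w_m(f)$ is the least integer $w\ge(p+1)T$ with $w\equiv k\pmod{\varphi_m}$.*

*(b) If $s\ge\max(3,\nu-1)$, or if $s=2$ and $m<p$, then $\widetilde w_m(f)=(p+1)T$. If $s\le1$, then $\widetilde w_m(f)<p(p+1)(m+1)$.*

For example, for $m\ge2$,
$$w_m(\mathcal Q_2^{(p)})=2+(p+3)\varphi_m,\qquad w_m(\mathcal Q_k^{(p)})=k+2\varphi_m\quad(4\le k\le p-3).$$
Thus the series $\mathcal Q_{22}\equiv\mathcal Q_2^{(5)}\pmod{25}$ displayed in [GJT] has filtration $162$ modulo $25$.

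By continuity, $\mathcal Q_k^{(p)}$ is defined for each $p$-adic weight $k=(\xi,2d)\in\mathbb Z_p\times\mathbb Z/(p-1)$ with $2\le 2d\le p-3$. Define $\nu\le\infty$ as above, with $\xi$ in place of $k$.

**Corollary 2.** *In a $p$-adic weight, $\widetilde w_m(\mathcal Q_k^{(p)})=O(m)$ if and only if either $\xi=1$, or $\xi=2$ and $d\ge2$. In every other case $\widetilde w_m(\mathcal Q_k^{(p)})=(p+1)(p^{m-1-\nu}+d-1)$ for all large $m$.*

**Theorem 3.** *Let $\mathbf k$ be a tuple of positive integers with even sum $K$.*

*(a) Suppose no $k_i$ is divisible by $p-1$. Then $\mathcal Q^{(p)}_{\mathbf k}$ is an integral $p$-adic modular form of weight $K$. Modulo $p^m$ it depends only on the $k_i \bmod \varphi_m$.*

*(b) Suppose all $k_i\ge2$ and $K\le p-3$. Then $\widetilde w_m(\mathcal Q_{\mathbf k})=(p+1)(p^{m-1}+K/2-1)$ for all $m\ge1$, and $w_m(\mathcal Q_{\mathbf k})=K+2\varphi_m$ for $m\ge2$. Also $w_1(\mathcal Q^{(p)}_{\mathbf k'})=K(p+1)/2$ whenever $\mathbf k'\equiv\mathbf k\pmod{p-1}$.*

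*(c) Let $f\ne0$ be the $q$-bracket of a homogeneous rational polynomial in the $Q_k$, or in the $Q_k^{(p)}$, scaled so that $v(f)=0$. Write $f=F(G_2)$, where the coefficients of the polynomial $F$ are modular forms on $\Gamma_0(p^2)$. If $f$ is modular, then $\widetilde w_m(f)=O(m)$. Otherwise, with $\nu_f=v(F'(G_2))$,*
$$\widetilde w_m(f)=(p+1)p^{m-1-\nu_f}+w_1\big(p^{-\nu_f}F'(G_2)\big)\quad\text{for all large }m.$$

The factor filtration determines the filtration, by (D2) below. The case $m=1$ of Theorem 1 and Theorem 3(a) are easy extensions of [GJT]. The main result is Theorem 1(a).

The difficulty is that $\mathcal Q_k$ has degree $k/2$ in $G_2$, and the least positive residue of $k$ modulo $\varphi_m$ can be nearly $p^m$. Termwise estimates are then too weak. We instead replace $G_2$ by a truncation of its $p$-adic expansion, and show that higher Kummer congruences survive this substitution (Lemma 5). This reduces the weight to at most $(m+1)p$.

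## 2. Degrees and the expansion of $G_2$

Let $\mathcal R_k$ be the weight $k$ part of $\mathbb Q_p[E_4,E_6,A^{-1}]$, and let $\mathcal M_k$ be its closure in $\mathcal O[1/p]$ with respect to $v$. For $g\in\mathcal R_k$, let $\deg g$ be the least value of $w/(p+1)$ such that $g=A^nh$ with $n\in\mathbb Z$ and $h\in M_w[1/p]$. Put $\deg0=-\infty$. Then $\deg(gg')\le\deg g+\deg g'$. For $f\in\mathcal M_k$ and $m\in\mathbb Z$, put
$$D_m(f)=\min\{\deg g:\ g\in\mathcal R_k,\ v(f-g)\ge m\}.$$
We use three properties.

**(D1)** $D_m(f)$ is nondecreasing in $m$. We have $D_m(Af)=D_m(f)$ and $D_m(pf)=D_{m-1}(f)$. For $f,g$ of equal weight, $D_m(f+g)\le\max(D_m(f),D_m(g))$, with equality if the two values differ.

**(D2)** If $v(f)=0$ and $m\ge1$, then $\widetilde w_m(f)=(p+1)D_m(f)$. Moreover $w_m(f)$ is the least $w\ge\widetilde w_m(f)$ with $w\equiv k\pmod{\varphi_m}$.

**(D3)** If $v(f)=0$, then $D_1(G_2^jf)=j+D_1(f)$.

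Property (D1) is immediate. Property (D2) (cf. [ARR, Lemma 1.1]) follows from $A^{p^{m-1}}\equiv1\pmod{p^m}$ and Serre's theorem [S, Théorème 1]: forms that are congruent modulo $p^m$ and nonzero modulo $p$ have weights congruent modulo $\varphi_m$. Property (D3) follows from the standard facts [SD] that $G_2\equiv G_{p+1}\pmod p$, that $G_{p+1}$ and $A$ are coprime in $\mathbb F_p[E_4,E_6]$, and that a form has filtration below its weight exactly when $A$ divides it in that ring.

Put $x=G_{p+1}/A$. We write $A^*$ for whichever power of $A$ makes the weights agree.

**Lemma 4.** *There are $g_n\in\mathcal R_2\cap\mathcal O$ such that $G_2=\sum_{n\ge0}p^ng_n$, $g_0=x$, and $\deg(g_n-A^*x^{p^n})<p^n$.*

*Proof.* By [CK, Proposition 1], for each $n\ge 0$ we have $G_2\equiv\sum_{j=0}^np^jf_j\pmod{p^{n+1}}$. Here $f_n=G_{p+1}^{p^n}$, and for $j<n$ the form $f_j$ is integral of weight $2+p^{n-j}(p^{j+1}-1)$. This weight is less than $p^n(p+1)$ and is congruent to $2$ modulo $\varphi_{n-j+1}$. Hence $z_n=\sum_jp^jA^*f_j\in\mathcal R_2$ is congruent to $G_2$ modulo $p^{n+1}$. Take $g_n=(z_n-z_{n-1})/p^n$, with $z_{-1}=0$. ∎

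By (D1) and (D3),
$$D_1(g_nf)=p^n+D_1(f)\qquad\text{if }v(f)=0.\tag{1}$$

For $\sigma\ge1$ put $y_\sigma=\sum_{n<\sigma}p^ng_n$. Put $L_1=0$, and $L_\sigma=(p^{\sigma-1}-1)/(\sigma-1)\ge p-1$ for $\sigma\ge2$. By convexity, $\deg g_n\le p^n\le1+nL_\sigma$ for $n<\sigma$. Expanding $y_\sigma^j$ and discarding multiples of $p^m$ gives, for $h\in\mathcal R_w$,
$$D_m(h\,y_\sigma^j)\le\deg h+j+(m-1-v(h))L_\sigma.\tag{2}$$

## 3. The brackets as polynomials in $G_2$

The Bloch–Okounkov one-point formula [BO, Z] is
$$\sum_{l\ge0}\langle Q_l\rangle_qz^l=\exp\Big(2\sum_{n\ge2\text{ even}}G_n\frac{z^n}{n!}\Big).$$
Define modular forms $H_l$ of weight $l$, and polynomials $R_l(Y)$ and $S_l(Y)$, by
$$\sum_lH_lz^l=\exp\Big(2\sum_{n\ge4\text{ even}}G_n\frac{z^n}{n!}\Big),\qquad \sum_lR_l(Y)\frac{z^l}{l!}=e^{Yz^2}\sum_lH_lz^l,\qquad S_l=\frac{R_l}{l}\quad(l\ge1).$$
Then $R_l(G_2)=l!\langle Q_l\rangle_q\in b_l+l\mathcal O$ and $\mathcal Q_k=2^{k-2}S_k(G_2)$. The generating function gives
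$$S_k(Y+\epsilon)=S_k(Y)+\sum_{1\le j\le k/2}\gamma_{k,j}R_{k-2j}(Y)\,\epsilon^j,\qquad \gamma_{k,j}=\binom{k-1}{2j-1}\frac{(2j-1)!}{j!}\in\mathbb Z.\tag{3}$$

We have $b_l=(2^{1-l}-1)B_l$. So $b_l/l\in\mathbb Z_p$ when $(p-1)\nmid l$, and the von Staudt–Clausen theorem gives
$$pR_l(G_2)\equiv pb_l\equiv-1\pmod p\qquad(l>0,\ (p-1)\mid l).\tag{4}$$
In particular $v(R_l(G_2))\ge-1$ for all $l$. Taking $Y=G_2$ and $\epsilon=-G_2$ in (3) shows that $v(R_l(0))\ge-1$ for all $l$, and $v(S_k(0))\ge-1$ for admissible $k$.

We also have
$$v(H_l)\ge-\lfloor l/(p-1)\rfloor\qquad(l<4p).\tag{5}$$
Indeed, $H_l$ is a sum of products $\prod_n(2G_n/n!)^{e_n}/e_n!$ with $\sum ne_n=l$, and each $e_n<p$. For $n<4p$, the valuation $v(G_n)$ is $-1$ if $(p-1)\mid n$ and $0$ otherwise. Since $v(n!)<n/(p-1)$, in both cases $v(G_n/n!)\ge-n/(p-1)$.

The next lemma is modelled on the interpolation formula for Eisenstein series in [ACW, Theorem 1.1]. The new point is that $G_2$ may be perturbed.

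**Lemma 5.** *Let $K_0$ be admissible, $K_i=K_0+i(p-1)$, and $k=K_t$ with $t\ge0$. For $N\ge1$ put*
$$\ell_i=\prod_{0\le j<N,\ j\ne i}\frac{t-j}{i-j},\qquad F(Y)=\sum_{i=0}^{N-1}\ell_iA^{t-i}S_{K_i}(Y).$$
*Assume that $K_0>N$, or that $K_0=N$ and $p\mid\ell_0$. If $y\equiv G_2\pmod{p^2}$, then $S_k(y)\equiv F(y)\pmod{p^{N-1}}$. If $N\le p$, the congruence holds modulo $p^N$.*

*Proof.* By Lagrange interpolation, $\sum\ell_iZ^i$ is the remainder of $Z^t$ on division by $(Z-1)^N$. So $\ell_i\in\mathbb Z$, and
$$P(X)=X^{k-1}-\sum_i\ell_iA^{t-i}X^{K_i-1}$$
is divisible by $X^{K_0-1}(X^{p-1}-A)^N$ in $\mathcal O[X]$. For $a\in\mathbb Z_p$ write $P(a+pZ)=\sum_nu_n(a)Z^n$. Then
$$v(u_n(a))\ge\max(n,N).\tag{6}$$
The bound $n$ is clear. The bound $N$ comes from the factor $(X^{p-1}-A)^N$ when $a$ is a unit, and from the hypothesis on $K_0$ when $p\mid a$.

Define $\mathcal O$-linear functionals by $\mathcal B(X^l)=b_l$ and $\mathcal C(X^l)=\langle\sum_{c\in C_\lambda}\operatorname{sgn}(c)c^l\rangle_q$. With $\epsilon=y-G_2$, formula (3) gives
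$$S_k(y)-F(y)=\mathcal B\Big(\int_0^XP\Big)+\sum_{j\ge0}\frac{\epsilon^j}{j!}\mathcal C(P^{(2j)})+\sum_{j\ge1}\frac{\epsilon^j}{j!}\mathcal B(P^{(2j-1)}).$$
We estimate the three parts in turn.

For the first we use the usual proof of Kummer's congruences. Let $\zeta\in\mathbb Z_p$ be a primitive $(p-1)$st root of unity, and let $g(z)=1/(e^{z/2}-e^{-z/2})$. Then $g(z)-\zeta g(\zeta z)\in\mathbb Z_p[[e^z-1]]$. So there is a $\mathbb Z_p$-valued measure $\mu$ on $\mathbb Z_p$ with $\int X^{l-1}d\mu=(1-\zeta^l)b_l/l$. The first part equals $(1-\zeta^k)^{-1}\int P\,d\mu$, which lies in $p^N\mathcal O$ by (6).

The second part lies in $p^N\mathcal O$ because $P^{(2j)}(c)=(2j)!\,p^{-2j}u_{2j}(c)$ and $v(\epsilon)\ge2$.

For the third, the generating function of the $b_l$ gives $\mathcal B(\Phi(X))=p^{-1}\sum_{|a|<p/2}\mathcal B(\Phi(a+pX))$ for every polynomial $\Phi$, the sum being over integers $a$. Hence
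$$\frac{\epsilon^j}{j!}\mathcal B(P^{(2j-1)})=\Big(\frac\epsilon{p^2}\Big)^j\frac{(2j-1)!}{j!}\sum_{|a|<p/2}\ \sum_{n\ge 2j-1}\binom n{2j-1}u_n(a)\,b_{n-2j+1}.$$
Every summand has valuation at least $N-1$. Now suppose $N\le p$. If $b_{n-2j+1}$ is not integral, then $n\ge p+2j-2$. Either $n>p\ge N$, so that $v(u_n(a))\ge N+1$, or $(n,j)=(p,1)$ and the binomial coefficient is $p$. So every summand has valuation at least $N$. ∎

Take $N=1$ and $K_0=2d$ in Lemma 5. By (5), $S_{2d}$ has integral coefficients. Hence for admissible $k$,
$$S_k(G_2)\equiv S_{2d}(x)=\frac{(2d-1)!}{d!}x^d+(\text{an integral term of degree}<d)\pmod p.\tag{7}$$
Thus $v(S_k(G_2))=0$ and $D_1(S_k(G_2))=d$.

Next, $S_k'(G_2)=(k-1)R_{k-2}(G_2)$. Apply (7) in weight $k-2$ if $d\ge2$, and (4) if $d=1$. For admissible $k\ge4$ this gives
$$v(S_k'(G_2))=\nu,\qquad D_1\big(p^{-\nu}S_k'(G_2)\big)=d-1.\tag{8}$$

## 4. Two estimates uniform in the weight

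**Lemma 6.** *Let $k$ be admissible, $m\ge1$ and $\sigma\ge2$.*

*(i) $D_m(S_k(y_\sigma))<p+m+mL_\sigma$.*

*(ii) If $d=1$, $p\mid k-1$ and $m\le p$, then $(p+1)D_m(S_k(y_2))\le p^2+1+m(p^2-1)$.*

*Proof.* We first show that for every admissible $K$ and every $m\ge0$,
$$D_m(S_K(y_\sigma))\le\frac{K+p(p-1)}{p+1}+mL_\sigma.\tag{9}$$
The coefficient $h_j$ of $Y^j$ in $S_K$ is modular of weight $K-2j$. For $j\ge1$ it equals $\gamma_{K,j}R_{K-2j}(0)$. Put $n=\max(0,\lfloor(j-1)/p\rfloor)$. Since $(2j-1)!/j!$ is a product of $j-1$ consecutive integers, $v(h_j)\ge n-1$. This also holds for $j=0$. By (2),
$$D_m(h_jy_\sigma^j)\le\frac{K+(p-1)j}{p+1}+(m-n)L_\sigma.$$
Now $j\le p(n+1)$ and $L_\sigma\ge p-1$ give (9).

(i) Take $N=m+1$, and let $K_0$ be the least integer greater than $N$ that is congruent to $k$ modulo $p-1$. Then $K_i\le(m+1)p$ for $i<N$. Apply Lemma 5 and (9), or just (9) if $k<K_0$. The resulting bound is $p(m+p)/(p+1)+mL_\sigma$.

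(ii) Take $N=m$ and $K_0=p+1$. Then $p\mid t$, so $p\mid\ell_i$ for $1\le i<m$. For $i=0$, (9) gives the stated bound. For $i\ge1$, use (9) with $m-1$ in place of $m$. This lowers the bound on $(p+1)D_m$ by $p^2-1$, while the larger weight raises it by only $i(p-1)$. ∎

**Lemma 7.** *Let $k\ge4$ be admissible, $m\ge1$ and $s=m-1-\nu$. If $s\le1$, then $S_k(G_2)\equiv S_k(y_2)\pmod{p^m}$. If $s\ge2$, then*
$$D_m\big(S_k(G_2)-S_k(y_s)\big)=p^s+d-1.$$

*Proof.* Put $\sigma=\max(s,2)$, and apply (3) with $Y=G_2$ and $\epsilon=y_\sigma-G_2$. For $j\ge2$ we have $\gamma_{k,j}=(k-1)(k-2)\gamma_{k-2,j-1}/j$. So the $j$th term has valuation at least
$$\nu-v(j)-1+j\sigma\ \ge\ \nu+\sigma+1\ \ge\ m.$$
Hence, by (8),
$$S_k(G_2)-S_k(y_\sigma)\equiv p^\sigma g_\sigma S_k'(G_2)\pmod{p^m}.$$
If $s\le1$, the right side vanishes modulo $p^m$. If $s\ge2$, apply (1) and (8). ∎

## 5. Proof of Theorem 1 and Corollary 2

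For large $n$, the weight $k'=k+\varphi_n$ has the same $d$ and $\nu$ as $k$, and $\mathcal Q_k^{(p)}\equiv\mathcal Q_{k'}\pmod{p^m}$ by [GJT]. So it suffices to treat $S_k(G_2)$ for $k\ge4$. The case $m=1$ is (7).

Let $m\ge2$ and put $D=D_m(S_k(G_2))\ge d$. Write $\lceil X\rceil_k$ for the least integer $w\ge X$ with $w\equiv k\pmod{\varphi_m}$. By (D2), part (a) amounts to
$$\lceil(p+1)D\rceil_k=\lceil(p+1)T\rceil_k.\tag{10}$$
Let $k^\circ$ be the least positive residue of $k$ modulo $\varphi_m$. Then (10) holds if $D=T$, and also if $(p+1)\max(D,T)\le k^\circ$.

Suppose $k\equiv e\pmod{p^r}$ with $e\in\{1,2\}$ and $0\le r<m$. Then $k^\circ=e+ap^r$ with $a\ge0$ and $a\equiv2d-e\pmod{p-1}$. Hence
$$k^\circ\ge e+(2d-e)p^r.\tag{11}$$
In particular, for $0\le r\le\min(\nu,m-2)$,
$$k^\circ>2p^r,\qquad\text{and }\ k^\circ>p^{r+1}\ \text{ if }d=1.\tag{12}$$

### Case 1: $s\ge2$

Here $T=p^s+d-1$. Put $U=p+m+mL_s$. By Lemmas 6(i) and 7, we have $D=T$ if $U\le T$, and $\max(D,T)<U$ otherwise. So it suffices to show that $U\le p^s$ or $(p+1)U\le k^\circ$.

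Suppose $s\ge3$. If $\nu\le s+1$, then $m\le2s+2\le4(s-1)$, so
$$U\le4p^{s-1}+p+4s-8\le5p^{s-1}\le p^s.$$
If $\nu=s+1+a$ with $a\ge1$, the same estimate gives $U\le p^s+a(1+L_s)\le(p+a)p^{s-1}$. Then $(p+1)U\le2p^\nu<k^\circ$.

Suppose $s=2$, so that $U=(m+1)p$ and $\nu=m-3$. If $m<p$, then $U\le p^2$. If $m\ge7$, then $m+1\le p^{m-5}$, so $(p+1)U\le2p^{m-3}<k^\circ$. This leaves $p=5$, where $d=1$, with $m\in\{5,6\}$. For $m=6$ we have $6U=210<5^4<k^\circ$. For $m=5$, Lemma 6(ii) gives $D_5(S_k(y_2))\le146/6<25=T$, so $D=T$ by Lemma 7.

This proves (10) for $s\ge2$, together with the first assertion of (b).

From now on $s\le1$, that is, $\nu\ge m-2$. Lemmas 6(i) and 7 give
$$D=D_m(S_k(y_2))<(m+1)p,\qquad T=d+\min(m-1,2)(p-1)<(m+1)p.$$
This proves the second assertion of (b).

### Case 2: $s\le1$ and $m\ge5$

Here $(p+1)(m+1)p\le2p^{m-2}<k^\circ$ by (12), so (10) holds.

### Case 3: $s\le1$, $m\le4$ and $d=1$

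Here $k^\circ=p^{m-1}+1$.

If $m=2$, then $\mathcal Q_k\equiv\mathcal Q_{p+1}\pmod{p^2}$ by [GJT], so we may take $k=p+1$. By (5), $S_{p+1}$ has integral coefficients. Therefore
$$S_{p+1}(G_2)\equiv S_{p+1}(x)+pg_1S_{p+1}'(G_2)\pmod{p^2}.$$
The first term has degree at most $(p+1)/2$. The second has $D_2=p$, by (1) and (8). So $D=p=T$.

If $m=3$, the case $m=2$ gives $p\le D<4p$, and $T=2p-1$ lies in the same range. Since $p^2+1<p(p+1)$ and $4p(p+1)\le p^3+1$, both sides of (10) equal $p^3+1$.

If $m=4$, Lemma 6(ii) gives $(p+1)D\le5p^2-3<k^\circ$. Also $(p+1)T=2p^2+p-1<k^\circ$.

### Case 4: $s\le1$, $m\le4$ and $d\ge2$

Now $p\ge7$. Put $\kappa=2d$, and use the notation of Lemma 5 with $K_0=\kappa$ and $N=m$. If $m\ge3$, then $k\equiv1$ or $2\pmod p$, so
$$t\equiv\kappa-1\quad\text{or}\quad t\equiv\kappa-2\pmod p.\tag{13}$$
We have $K_0>N$ unless $\kappa=m=4$, and in that case (13) gives $p\mid\ell_0$. So Lemma 5 applies, and $D=D_m(F(x+pg_1))$.

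The series $S_{K_i}(x+pg_1)$, for $i\le3$, is the sum over $j+n\le K_i/2<2p$ of the terms
$$\tau=\frac{(K_i-1)!}{j!\,n!}\,x^j(pg_1)^nH_{K_i-2j-2n}.$$
Let $a\in\{0,\dots,i\}$ be least with $j+n\le d+a(p-1)/2$. We have $v((K_i-1)!)\ge i$ because $K_i-1\ge ip$. By (5), $v(H_{K_i-2j-2n})\ge a-i$. For $n<p$ it follows that
$$v(\tau)\ge a+n-v(j!).\tag{14}$$
Here $v(j!)\le1$, and $v(j!)=1$ requires $j\ge p$ and hence $a\ge2$. Taking $n=0$ shows that $F$ has integral coefficients, so only $n<m$ matters modulo $p^m$. Also
$$\deg\tau\le j+pn+\frac{K_i-2j-2n}{p+1}\le d+(p-1)\Big(n+\frac a2+\frac{i-a}{p+1}\Big).\tag{15}$$

**The case $m=2$.** Here $T=d+p-1$, and $F(x+pg_1)\equiv F(x)+pg_1F'(G_2)\pmod{p^2}$. We have $\deg F(x)\le K_1/2<T$. By (7),
$$F'(G_2)\equiv(\kappa-2)(\kappa-1-2t)\,S_{\kappa-2}(G_2)\pmod p.$$
If $2t\not\equiv\kappa-1\pmod p$, then $D=T$ by (1).

Otherwise $t\equiv K_1/2\pmod p$, and $D=D_2(F(x))$. The leading coefficient $tA^{t-1}(K_1-1)!/(K_1/2)!$ of $F$ has valuation exactly $1$. All other terms of $F(x)$ have degree less than $K_1/2$, so $D=K_1/2$. Then $k^\circ=\kappa+(p-1)K_1/2$, and
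$$(p+1)D=k^\circ+(p-1),\qquad (p+1)T=k^\circ+(p-1)(p+3)/2.$$
Both sides of (10) therefore equal $k^\circ+\varphi_2$.

**The case $m=3$.** Here $T=d+2p-2$, and we show that $D=T$. We have
$$F(x+pg_1)\equiv F(x)+pg_1F'(x)+\tfrac12p^2g_1^2F''(G_2)\pmod{p^3}.$$
We work modulo $p^3$ and modulo terms of degree less than $T$. The term $F(x)$ can be dropped, since its degree is at most $d+p-1$. Put $\rho=\frac{(\kappa-3)!}{2(d-2)!}$, which is a $p$-adic unit.

In $F'(x)$ only the monomial $x^{d+p-2}$ contributes. Apart from a power of $A$, its coefficient is, by Wilson's theorem,
$$\ell_2\frac{(2p+\kappa-3)!}{(p+d-2)!}\equiv-4p\rho\,\ell_2\pmod{p^2}.$$

Next, $\frac12S_{K_i}''(G_2)=\frac12(K_i-1)(K_i-2)(K_i-3)R_{K_i-4}(G_2)$. Modulo $p$, this is $\rho\,\theta_ix^{d-2}$ plus a term of degree less than $d-2$, where
$$\theta_0=(\kappa-1)(\kappa-2),\qquad\theta_1=(\kappa-2)(\kappa-5),\qquad\theta_2=(\kappa-5)(\kappa-6).$$
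For $d\ge3$ this follows from (7). For $d=2$, equation (4) and $R_0=1$ give the residues $3,-1,1$, which agree with the formula.

By Lemma 4, the total is $p^2\rho\,\Gamma A^*x^T$, where
$$\Gamma=\ell_0\theta_0+\ell_1\theta_1+\ell_2(\theta_2-4)=(2t-\kappa+1)^2-(\kappa-1).$$
The last identity holds because both sides are quadratic in $t$ and agree at $t=0,1,2$. By (13), $\Gamma$ is congruent modulo $p$ to $(\kappa-1)(\kappa-2)$ or to $(\kappa-2)(\kappa-5)$. Both are units, since $\kappa$ is even and $4\le\kappa\le p-3$. Hence $D=T$.

**The case $m=4$.** Again $T=d+2p-2$, and the case $m=3$ gives $D\ge T$. By (14), a term $\tau$ that is nonzero modulo $p^4$ has either $a+n\le3$, or $j\ge p$ and $(a,n)\in\{(2,2),(3,1)\}$. So the bracket in (15) is at most $3+3/(p+1)$.

If $d\ge3$, this gives
$$(p+1)D\le2d+(d+3)(p-1)+3(p^2-1)\le2d+4(p^2-1)\le k^\circ,$$
where the last step is (11) with $r=2$. This proves (10).

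If $d=2$, the inequality $j+n\le2+a(p-1)/2$ excludes $(a,n)=(0,3)$. It also excludes $(a,n)=(2,2)$ with $j\ge p$. So the bracket in (15) is at most $\frac52+2/(p+1)$. Since $p\ge7$,
$$2p^2+2p=(p+1)T\le(p+1)D\le\tfrac52(p^2-1)+4p\le3p^2+1.$$
Now $k\equiv1$ or $2\pmod{p^2}$, and the interval $[2p^2+2p,\ 3p^2+1)$ contains no integer in these two classes. Hence (10) holds. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* Modulo $p^m$, the form is congruent to $\mathcal Q^{(p)}_{k'}$ for every positive integer weight $k'$ close enough to $k$. The listed weights are exactly those with $\nu=\infty$. For them we can choose $k'$ with $s\le1$, and Theorem 1(b) gives $\widetilde w_m<p(p+1)(m+1)$. In all other cases we choose $k'$ with the same $\nu$ as $k$, and the first assertion of Theorem 1(b) applies for large $m$. ∎

## 6. Proof of Theorem 3

**(a)** Let $(p-1)\nmid k$. By Euler's theorem and Kummer's congruences, the number
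$$2^{k-2}(k-1)!\,Q_k^{(p)}(\lambda)=2^{k-2}\Big((1-p^{k-1})\frac{b_k}k+\sum_{c\in C_\lambda,\ p\nmid2c}\operatorname{sgn}(c)c^{k-1}\Big)$$
is $p$-integral, and modulo $p^m$ it depends only on $k \bmod \varphi_m$. (For odd $k$, note that $b_k=0$.) It is congruent modulo $p^{k-1}$ to its unregularized version. These congruences are preserved by products and by the $q$-bracket. Hence
$$\mathcal Q^{(p)}_{\mathbf k}=\lim_{n\to\infty}A^{-rp^{n-1}}\mathcal Q_{\mathbf k+(\varphi_n,\dots,\varphi_n)}.$$
By the Bloch–Okounkov theorem and Lemma 4, each term on the right lies in $\mathcal M_K$. So does the limit.

**(b)** Write $\mathcal Q_{\mathbf k}=F(G_2)$, where $F=\sum h_jY^j$ and $h_j\in M_{K-2j}[1/p]$.

We claim that all $h_j$ are integral. Suppose instead that $\min v(h_j)=-a<0$, and let $j$ be the largest index attaining this minimum. Then $D_1(p^ah_jG_2^j)\ge j$. Terms of larger index vanish modulo $p$, and terms of smaller index have $D_1<j$ because $K<p+1$. So $p^aF(G_2)\not\equiv0\pmod p$, which contradicts $\mathcal Q_{\mathbf k}\in\mathcal O$.

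By Zagier [Z, Theorem 2], the coefficient of $E_2^{K/2}$ in $\langle\prod Q_{k_i}\rangle_q$ is
$$-\frac{(K-3)!!}{(-12)^{K/2}}\prod_i\frac{1-k_i}{k_i!}.$$
So $h_{K/2}$ is a unit. It follows that $F(G_2)$ and $F'(G_2)$ have valuation $0$, with $D_1$ equal to $K/2$ and $K/2-1$ respectively. Together with (a), this proves the assertions modulo $p$.

For $m\ge2$ put $s=m-1$. Then
$$F(G_2)\equiv F(y_s)+p^sg_sF'(G_2)\pmod{p^m}.$$
By (1), the second term has $D_m=p^s+K/2-1$. By (2), the first has $D_m\le K/2+sL_s\le K/2+2(p^{s-1}-1)$, which is smaller. This gives $\widetilde w_m$. Since $K+\varphi_m<\widetilde w_m\le K+2\varphi_m$, property (D2) gives $w_m$.

**(c)** The representation $f=F(G_2)$ exists by [BO] and [vI, Theorem 1.4]. It is unique, and $F'(G_2)=0$ exactly when $f$ is modular.

We use the standard fact that classical forms of $p$-power level are overconvergent of tame level one [G, Chapter II]. In terms of Katz expansions [K, §2.6], it says that a form $h$ of weight $w$ on $\Gamma_0(p^2)$ with rational coefficients can be written as
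$$h=\sum_{i\ge0}h_iA^{-i},\qquad h_i\in M_{w+i(p-1)}[1/p],\qquad v(h_i)\ge\delta i-C,$$
for some constants $\delta>0$ and $C$. Thus $D_m(h)=O(m)$, which settles the modular case.

Otherwise choose $\delta$ and $C$ that work for all coefficients of $F$, and put $s=m-1-\nu_f$. For large $m$ we have $2s-C\ge m$, so Taylor's formula gives
$$F(G_2)\equiv F(y_s)+p^sg_sF'(G_2)\pmod{p^m}.$$
By (1), the second term has $D_m=p^s+D_1(p^{-\nu_f}F'(G_2))$. By (2),
$$D_m(F(y_s))\le O(m)+(m+C)L_s=(1+o(1))\,p^{s-1}.$$
For large $m$ the second term dominates, and (D1) and (D2) give the formula. ∎
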